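# A short proof of the smoothing of the backscattering Born series in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reyes proved that, for a compactly supported potential $q\in H^s(\mathbb R^2)$ with $0\le s<1$, the cubic term of the backscattering Born series lies in $H^\alpha+C^\infty$ for every $\alpha<s+1$. He deduced that $q$ and its Born approximation differ by an element of $H^\alpha+C^\infty$ for every $\alpha<s+\frac12$. We give short, self-contained proofs of both theorems. The tools are the size of the Hankel function, Plancherel's theorem, the Cauchy–Schwarz inequality and translation invariance.

## 1. Introduction

We write $H^s=W^{s,2}(\mathbb R^2)$, $\|\cdot\|$ for the norm of $L^2(\mathbb R^2)$, and $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. For $k>0$, let $R_k$ be the outgoing resolvent, the Fourier multiplier with symbol $(k^2-|\eta|^2+i0)^{-1}$. Throughout,
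$$\xi=-2k\theta,\qquad k>0,\quad \theta\in S^1,\qquad E(x)=E_{k,\theta}(x)=e^{ik\theta\cdot x}.$$

Let $q\in L^2(\mathbb R^2)$ have compact support. It may be complex valued. The scattering solution of $(-\Delta+q-k^2)u=0$ is the locally bounded solution of
$$u=E+R_k(qu).$$
It exists and is unique for large $k$ (see Section 4). The *Born approximation* $q_B$ and the terms $Q_j(q)$ of the *Born series* are defined by
$$\widehat{q_B}(\xi)=\int E\,qu\,dx,\qquad \widehat{Q_j(q)}(\xi)=\int E\,(qR_k)^{j-1}(qE)\,dx .$$
Changing a Fourier transform on a bounded set changes the distribution by a $C^\infty$ function. So $q_B$ may be any tempered distribution satisfying the first formula for large $|\xi|$.

**Theorem 1.** *Let $0\le s<1$ and let $q\in H^s$ have compact support. Then*
$$Q_3(q)\in H^\alpha+C^\infty\qquad\text{for every }\alpha<s+1 .$$
*More generally, $Q_j(q)\in H^\alpha+C^\infty$ for $j\ge3$ and $\alpha<s+\frac{j-1}2$.*

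**Theorem 2.** *Under the same hypotheses, $Q_2(q)$ and $q-q_B$ belong to $H^{s+1/2}+C^\infty$.*

### Previous results

The quadratic term was estimated by Ola, Päivärinta and Serov [OPS]. Ruiz and Vargas [RV] then proved that $Q_2(q)\in H^\alpha+C^\infty$ for $\alpha<s+\frac12$.

The case $j=3$ of Theorem 1 is the main theorem of Reyes [R]. Combining it with [RV], he obtained $q-q_B\in H^\alpha+C^\infty$ for $\alpha<s+\frac12$. He also conjectured the statement for general $j$. His proof splits $\widehat{Q_3(q)}$ into integrals over Ewald circles and principal value integrals, and estimates these by dyadic decompositions and weighted maximal inequalities. Reyes and Ruiz [RR] extended the result on $q-q_B$ to all $s\ge0$, in dimensions two and three. Beltiţă and Melin [BM1, BM2] studied a related transform in odd dimensions.

The strongest Sobolev estimates we know of for general potentials in the plane are Meroño's [M1], which cover all dimensions. In the plane they give, for $s\geq 0$,
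$$Q_j(q)\in H^\alpha+C^\infty\qquad\text{for }\alpha<s+(j-1)\min\{s+\tfrac12,1\},$$
and the range with $j=2$ for $q-q_B$. This contains Theorem 1, and for $s>0$ the exponents are larger than those of Theorems 1 and 2. For radial potentials more is true [M2].

The proof in [M1] is also the simplest earlier proof of Reyes's theorem known to us. It writes $\widehat{Q_j(q)}$ through principal value integrals of multilinear operators on Ewald spheres. It estimates these operators and their derivatives in the radii, and then treats the principal values by a dyadic argument. Convergence of the series needs a separate proof.

### What is new

The contribution of this paper is the proof. It uses no Ewald spheres, dyadic decompositions, maximal functions, interpolation or $L^p$ resolvent estimates. For the cubic term, it starts from the identity
$$\widehat{Q_3(q)}(\xi)=\int q\,v^2\,dx,\qquad v=R_k(qE),$$
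and estimates the two copies of $v$ in different norms.

- For each $\theta$, $v$ is $O(k^{-1})$ in $L^2_{\rm loc}(dx)$.
- For each $x$, $v$ is $O(k^{-1+\varepsilon})$ in $L^2(d\theta)$.

Cauchy–Schwarz then gives the case $s=0$. The case $s>0$ follows because $Q_3$ commutes with translations.

The same estimate handles every $j\ge3$ and sums the Born series. We also prove the quadratic estimate directly, so Theorem 2 does not depend on [RV]. A small by-product is the endpoint $H^{1/2}$ at $s=0$ in Theorem 2, which the results quoted above for general potentials do not include.

Several ingredients are classical, and we prove them in the form needed. Lemma 1 is a local form of Agmon's estimate [A], and Lemma 2 is a trace inequality of Agmon–Hörmander type [AH]. Lemma 5 is a fractional counterpart of the Leibniz formula of [RR]. The principle that translation invariant multilinear estimates persist at higher regularity is familiar from dispersive equations (see [CKSTT]). The midpoint variables of Section 4 are used for the quadratic term in [BM2].

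## 2. Estimates for the free resolvent

Fix a closed disc $B$, of diameter $d$, containing all points within distance $1$ of $\operatorname{supp}q$. Functions in $L^2(B)$ are extended by zero. Constants $C$ depend only on $B$ and on the exponents $s,b,\varepsilon$.

The operator $R_k$ is convolution with the radial function
$$G_k(x)=-\tfrac i4H_0^{(1)}(k|x|),\qquad (\Delta+k^2)G_k=\delta_0 .$$
The Hankel function $H^{(1)}_0$ is continuous on $(0,\infty)$. It is $O(|\log t|)$ at $0$ and $O(t^{-1/2})$ at infinity [DLMF, §10.7]. Hence
$$|H_0^{(1)}(t)|\le Ct^{-b}\qquad(t>0,\quad 0<b\le\tfrac12).\tag{1}$$
The Bessel function $J_0=\operatorname{Re}H_0^{(1)}$ obeys the same bound. By (1) and Cauchy–Schwarz, for $f\in L^2(B)$,
$$\sup_{x\in B}\int|G_k(x-y)f(y)|\,dy\le Ck^{-b}\|f\|.\tag{2}$$
In particular,
$$\|gR_kf\|\le Ck^{-1/2}\|g\|\,\|f\|\qquad (f,g\in L^2(B)).\tag{3}$$

**Lemma 1.** *For $k\ge1$ and $f\in L^2(B)$, we have $\|R_kf\|_{L^2(B)}\le Ck^{-1}\|f\|$.*

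*Proof.* Take a radial $\chi\in C_c^\infty$ equal to $1$ on $\{|x|\le d\}$, and put $K=\chi G_k$. Then $R_kf=K*f$ on $B$. By Plancherel it suffices to show that $|\hat K|\le C/k$.

If $|\eta|\ge k/2$, polar coordinates and (1) with $b=\frac12$ give
$$|\hat K(\eta)|=2\pi\Big|\int_0^\infty\chi(r)G_k(r)J_0(r|\eta|)\,r\,dr\Big|\le C(k|\eta|)^{-1/2}\le C/k .$$

If $|\eta|\le k/2$, take the Fourier transform of
$$(\Delta+k^2)K=\delta_0+2\operatorname{div}(G_k\nabla\chi)-G_k\Delta\chi .$$
By (1), $G_k\nabla\chi$ and $G_k\Delta\chi$ have $L^1$ norm at most $C$. So $\frac34k^2|\hat K(\eta)|\le C(1+|\eta|)\le Ck$. ∎

**Lemma 2.** *For $F\in L^1(\mathbb R^2)$ and $k>0$,*
$$\Big(\int_{S^1}|\hat F(k\theta)|^2d\theta\Big)^{1/2}\le Ck^{-1/2}\Big(\int\|F(\cdot,y_2)\|_{L^2(\mathbb R)}\,dy_2+\int\|F(y_1,\cdot)\|_{L^2(\mathbb R)}\,dy_1\Big).$$

*Proof.* The four arcs $\pm\theta_1\ge1/\sqrt2$ and $\pm\theta_2\ge1/\sqrt2$ cover $S^1$. By symmetry it suffices to treat $\theta_2\ge1/\sqrt2$. Parametrize this arc by $t=k\theta_1$, so that $d\theta\le\sqrt2\,dt/k$. We have
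$$|\hat F(k\theta)|\le\int\Big|\int e^{-ity_1}F(y_1,y_2)\,dy_1\Big|\,dy_2 .$$
Take the $L^2(dt)$ norm, using Minkowski's inequality and Plancherel's theorem in one variable. ∎

**Lemma 3.** *For $0<\varepsilon<\frac12$, $k>0$, $f\in L^2(B)$ and every $x\in B$,*
$$\int_{S^1}|R_k(fE_{k,\theta})(x)|^2\,d\theta\le Ck^{-2+2\varepsilon}\|f\|^2 .$$

*Proof.* We have $R_k(fE_{k,\theta})(x)=\hat F(-k\theta)$, where $F(y)=G_k(x-y)f(y)$ is integrable by (2). Put $b=\frac12-\varepsilon$. By (1),
$$|F(y)|\le Ck^{-b}|x_2-y_2|^{-b}|f(y)|.$$
Since $2b<1$, Cauchy–Schwarz in $y_2$ gives
$$\int\|F(\cdot,y_2)\|_{L^2(\mathbb R)}\,dy_2\le Ck^{-b}\Big(\int_{-d}^{d}|t|^{-2b}dt\Big)^{1/2}\|f\|\le Ck^{-b}\|f\| .$$
The same holds with the coordinates exchanged. Now apply Lemma 2. ∎

## 3. Proof of Theorem 1

For $j\ge2$ and $f_1,\dots,f_j\in L^2(B)$, define
$$T_j(f_1,\dots,f_j)(\xi)=\int_{B^j}e^{-i\xi\cdot(z_1+z_j)/2}\prod_{m=1}^jf_m(z_m)\prod_{m=1}^{j-1}G_k(z_m-z_{m+1})\,dz_1\cdots dz_j,\tag{4}$$
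where $k=|\xi|/2$. Then $\widehat{Q_j(q)}=T_j(q,\dots,q)$. By (2) with $b=1/j$, the integral converges absolutely and is $O(|\xi|^{-(j-1)/j})$. Thus $\widehat{Q_j(q)}$ is locally integrable and tempered.

For a parameter $\kappa\ge1$ and $a\in\mathbb R$, put
$$N_a(F)^2=\int_\kappa^\infty\!\!\int_{S^1}|F(-2k\theta)|^2\,d\theta\;k^{2a+1}dk=4^{-a-1}\int_{|\xi|>2\kappa}|\xi|^{2a}|F(\xi)|^2d\xi .$$
If $U$ is a tempered distribution with $N_\alpha(\hat U)<\infty$, then $U\in H^\alpha+C^\infty$. Indeed, a distribution whose Fourier transform has compact support is smooth.

**Proposition 4.** *For $j\ge3$, $k\ge1$ and $0<\varepsilon<\frac12$,*
$$\int_{S^1}|T_j(f_1,\dots,f_j)(-2k\theta)|^2\,d\theta\le C^jk^{-j-1+2\varepsilon}\prod_{m=1}^j\|f_m\|^2 .$$

*Proof.* Put $v_\theta=R_k(f_1E_{k,\theta})$ and $w_\theta=R_k(f_jE_{k,\theta})$. Integrate (4) in $z_1$ and $z_j$ first. Since $G_k$ is even,
$$T_j=\int_Bv_\theta\;(f_2R_k)\cdots(f_{j-2}R_k)(f_{j-1}w_\theta)\,dx .$$
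There are $j-3$ operators $f_mR_k$ here; for $j=3$ the formula reads $T_3=\int v_\theta f_2w_\theta$. Cauchy–Schwarz, Lemma 1 and (3) give, for every $\theta$,
$$|T_j|^2\le Ck^{-2}\|f_1\|^2\cdot\prod_{m=2}^{j-2}\big(Ck^{-1}\|f_m\|^2\big)\cdot\|f_{j-1}w_\theta\|^2 .$$
Only the last factor depends on $\theta$, and by Lemma 3,
$$\int_{S^1}\|f_{j-1}w_\theta\|^2d\theta=\int_B|f_{j-1}(x)|^2\int_{S^1}|w_\theta(x)|^2d\theta\,dx\le Ck^{-2+2\varepsilon}\|f_{j-1}\|^2\|f_j\|^2 .$$
The total power of $k$ is $-2-(j-3)-2+2\varepsilon=-j-1+2\varepsilon$. ∎

**Lemma 5.** *Let $j\ge2$. Suppose that $N_a(T_j(f_1,\dots,f_j))\le M\prod_m\|f_m\|$ for all $f_1,\dots,f_j\in L^2(B)$. Then*
$$N_{a+s}\big(\widehat{Q_j(q)}\big)\le CjM\,\|q\|^{j-1}\|q\|_{H^s}.$$

*Proof.* We may assume $0<s<1$. For $|h|\le1$, the translate $q_h=q(\cdot-h)$ lies in $L^2(B)$. Translating all the variables in (4) gives $\widehat{Q_j(q_h)}=e^{-ih\cdot\xi}\,\widehat{Q_j(q)}$. By multilinearity,
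$$(e^{-ih\cdot\xi}-1)\,\widehat{Q_j(q)}=\sum_{m=1}^jT_j(\underbrace{q_h,\dots,q_h}_{m-1},\,q_h-q,\,q,\dots,q).$$
The hypothesis and Plancherel's theorem therefore give
$$N_a\big((e^{-ih\cdot\xi}-1)\widehat{Q_j(q)}\big)^2\le\big(jM\|q\|^{j-1}\big)^2\int|e^{-ih\cdot\xi}-1|^2\,|\hat q(\xi)|^2\,d\xi.\tag{5}$$
Integrate (5) over $|h|\le1$ against $|h|^{-2-2s}dh$. On both sides, $|e^{-ih\cdot\xi}-1|^2$ is replaced by
$$\int_{|h|\le1}\frac{|e^{-ih\cdot\xi}-1|^2}{|h|^{2+2s}}\,dh=|\xi|^{2s}\int_{|h|\le|\xi|}\frac{|e^{-ih_1}-1|^2}{|h|^{2+2s}}\,dh .$$
The last integral is bounded above for all $\xi$, because $0<s<1$. It is bounded below by a positive constant for $|\xi|\ge1$. Use the lower bound on the left and the upper bound on the right. ∎

*Proof of Theorem 1.* Take $\kappa=1$ and $a=\alpha-s<\frac{j-1}2$. Choose $\varepsilon\in(0,\frac12)$ with $2a+2\varepsilon<j-1$. By Proposition 4, the hypothesis of Lemma 5 holds with
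$$M^2=C^j\int_1^\infty k^{2a+2\varepsilon-j}\,dk<\infty .$$
Hence $N_\alpha(\widehat{Q_j(q)})<\infty$. ∎

## 4. Proof of Theorem 2

### The quadratic term

**Lemma 6.** *If $\varphi\in L^2(\mathbb R^2)$ is supported in $\{|y|\le d\}$, then*
$$\int_0^\infty\Big|\int G_k(y)\varphi(y)\,dy\Big|^2k\,dk\le C\|\varphi\|^2 .$$

*Proof.* Since $G_k\in L^2_{\rm loc}$, density and Fatou's lemma allow us to assume $\varphi\in C_c^\infty$. Put
$$\mu(t)=\frac1{8\pi^2}\int_{S^1}\hat\varphi(\sqrt t\,\omega)\,d\omega\quad(t>0),\qquad \mu(t)=0\quad(t\le0).$$
In the coordinates $\eta=\sqrt t\,\omega$ we have $d\eta=\frac12dt\,d\omega$. So Cauchy–Schwarz and Plancherel give $\|\mu\|_{L^2(\mathbb R)}\le C\|\varphi\|$. In the same coordinates, the definition of $R_k$ gives
$$\int G_k\varphi\,dy=(R_k\varphi)(0)=\lim_{\delta\downarrow0}\int_{\mathbb R}\frac{\mu(t)}{k^2-t+i\delta}\,dt .$$
The Fourier transform of $(t+i\delta)^{-1}$ is $-2\pi i\,e^{-\delta\tau}\mathbf 1_{\tau>0}$, which has modulus at most $2\pi$. So the last integral, as a function of $\lambda=k^2$, has $L^2(d\lambda)$ norm at most $2\pi\|\mu\|_{L^2(\mathbb R)}$. Since $d\lambda=2k\,dk$, Fatou's lemma finishes the proof. ∎

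Let $f,g\in L^2(B)$. In (4) with $j=2$, substitute $z_1=x+\frac y2$ and $z_2=x-\frac y2$. This change of variables preserves measure, and it gives $T_2(f,g)(\xi)=\widehat{F_k}(\xi)$, where
$$F_k(x)=\int G_k(y)\,f(x+\tfrac y2)\,g(x-\tfrac y2)\,dy .$$
The integrand vanishes unless $|y|\le d$ and $x\in B$, since $B$ is convex. Thus $F_k$ is an integrable function supported in $B$, and Lemma 2 with Cauchy–Schwarz gives
$$\int_{S^1}|\widehat{F_k}(-2k\theta)|^2d\theta\le Ck^{-1}\|F_k\|^2 .$$
Multiply by $k^2$, integrate in $k$, and apply Lemma 6 for almost every $x$:
$$\begin{aligned}N_{1/2}(T_2(f,g))^2&\le C\int\!\!\int_0^\infty|F_k(x)|^2\,k\,dk\,dx\\&\le C\iint|f(x+\tfrac y2)\,g(x-\tfrac y2)|^2\,dy\,dx=C\|f\|^2\|g\|^2 .\end{aligned}$$
By Lemma 5,
$$N_{s+1/2}\big(\widehat{Q_2(q)}\big)\le C\|q\|\,\|q\|_{H^s}.\tag{6}$$
This proves the assertion about $Q_2(q)$.

### Summing the series

For $j\ge3$, Proposition 4 with $\varepsilon=\frac14$ gives the hypothesis of Lemma 5 with $a=\frac12$ and
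$$M^2=C^j\int_\kappa^\infty k^{3/2-j}\,dk\le2C^j\kappa^{5/2-j}.$$
Hence, with $C$ independent of $j$ and $\kappa$,
$$N_{s+1/2}\big(\widehat{Q_j(q)}\big)\le j\,C^j\kappa^{5/4-j/2}\,\|q\|^{j-1}\|q\|_{H^s}.\tag{7}$$

Choose $\kappa$ so large that $C\kappa^{-1/2}\|q\|\le\frac12$ for the constants in both (3) and (7). For $k\ge\kappa$, the operator $qR_k$ then has norm at most $\frac12$ on $L^2(B)$. So the equation $g=qE+qR_kg$ has exactly one solution in $L^2(B)$, namely
$$g=\sum_{j\ge1}(qR_k)^{j-1}(qE).$$
This equation is equivalent to $u=E+R_k(qu)$, through $g=qu$ and $u=E+R_kg$. Thus the scattering solution exists and is unique for $k\ge\kappa$. Integrating $g$ against $E$ gives
$$\widehat{q_B}(\xi)-\hat q(\xi)=\sum_{j\ge2}\widehat{Q_j(q)}(\xi)\qquad(|\xi|>2\kappa).$$
By the choice of $\kappa$, the bounds (7) are summable in $j$. Together with (6), they give $N_{s+1/2}(\widehat{q_B}-\hat q)<\infty$. Hence $q-q_B\in H^{s+1/2}+C^\infty$. ∎

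## References

[A] S. Agmon, *Spectral properties of Schrödinger operators and scattering theory*, Ann. Scuola Norm. Sup. Pisa (4) **2** (1975), 151–218.

[AH] S. Agmon and L. Hörmander, *Asymptotic properties of solutions of differential equations with simple characteristics*, J. Analyse Math. **30** (1976), 1–38.

[BM1] I. Beltiţă and A. Melin, *Local smoothing for the backscattering transform*, Comm. Partial Differential Equations **34** (2009); arXiv:0712.3865.

[BM2] I. Beltiţă and A. Melin, *Analysis of the quadratic term in the backscattering transformation*, Math. Scand. **105** (2009); arXiv:0801.2230.

[CKSTT] J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, *Multilinear estimates for periodic KdV equations, and applications*, J. Funct. Anal. **211** (2004); arXiv:math/0110049.

[DLMF] *NIST Digital Library of Mathematical Functions*, Chapter 10.

[M1] C. J. Meroño, *Recovery of the singularities of a potential from backscattering data in general dimension*, J. Differential Equations **266** (2019); arXiv:1709.00748.

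[M2] C. J. Meroño, *The double dispersion operator in backscattering: Hölder estimates and optimal Sobolev estimates for radial potentials*, Rev. Mat. Iberoam. **37** (2021), no. 3; arXiv:1807.08961.

[OPS] P. Ola, L. Päivärinta and V. Serov, *Recovering singularities from backscattering in two dimensions*, Comm. Partial Differential Equations **26** (2001), 697–715.

[R] J. M. Reyes, *Inverse backscattering for the Schrödinger equation in 2D*, Inverse Problems **23** (2007), 625–643; arXiv:1209.2779.

[RR] J. M. Reyes and A. Ruiz, *Reconstruction of the singularities of a potential from backscattering data in 2D and 3D*, Inverse Probl. Imaging **6** (2012); arXiv:0902.3096.

[RV] A. Ruiz and A. Vargas, *Partial recovery of a potential from backscattering data*, Comm. Partial Differential Equations **30** (2005), 67–96.
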